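\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\hh}{\tfrac12}
\newcommand{\ba}{{\bar\alpha}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Duf}{Duf}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Quantization of the Weil algebra]{Quantization of the Weil algebra\\ by reduction to a maximal torus}
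\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact connected Lie group $G$, Alekseev and Meinrenken extended the
Duflo map to an explicit map $\Q$ from the Weil algebra
$S\g\otimes\wedge\g$ to the non-commutative Weil algebra
$U(\g)\otimes\Cl(\g)$, and showed that it is an isomorphism of
$G$-differential spaces. We give a short proof of their theorem, including
its version with generalized coefficients. The elements on which $\Q$
commutes with the differentials form a subspace that is stable under
contractions. This reduces the problem to a maximal torus, where it becomes
a one-line calculation in a plane. We also deduce, from the de Rham homotopy
formula, that $\Q$ induces a ring homomorphism in equivariant cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, and fix an invariant inner product
on its Lie algebra $\g$. Multiplying a compactly supported distribution on
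$\g$ by the square root of the Jacobian $J$ of the exponential map, and
pushing forward to $G$, one obtains the Duflo map
$\Duf:\E'(\g)\to\E'(G)$. On distributions supported at the origin it is an
isomorphism $S\g\to U(\g)$, and Duflo's theorem \cite{Du} says that it is
multiplicative on invariants.

In \cite{AM1}, Alekseev and Meinrenken placed this result in the setting of
equivariant cohomology. They compare Cartan's Weil algebra with a
non-commutative counterpart,
$$ W_G=S\g\otimes\wedge\g,\qquad \W_G=U(\g)\otimes\Cl(\g). $$
Both algebras carry contractions $\iota_a$, Lie derivatives $L_a$ and a
differential $\dd$. So do their versions with generalized coefficients,
$\wh W_G=\E'(\g)\otimes\wedge\g$ and $\wh\W_G=\E'(G)\otimes\Cl(\g)$. The main
theorem of \cite{AM1} asserts that the \emph{quantization map}
$$ \Q=(\Duf\otimes q)\circ\exp(-\hh T_{ab}\iota_a\iota_b):\ \wh W_G\to\wh\W_G $$
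commutes with all of these operators, and restricts to an isomorphism
$W_G\to\W_G$. Here $q:\wedge\g\to\Cl(\g)$ is the inverse of the symbol map,
and $T$ is an explicit function of $\ad_\mu$, $\mu\in\g$. A second theorem
asserts that $\Q$ is multiplicative up to homotopy.

The difficult point is the equation $\dd\Q=\Q\dd$, for which \cite{AM1} has
two proofs. One conjugates the Weil differential, and needs the fact that $T$
solves the classical dynamical Yang--Baxter equation \cite{EV}. The other
computes the transpose of $\Q$ as a map $\Omega(G)\to\Omega(\g)$. A more
conceptual proof was given in \cite{AM3}; see also the book \cite{Me}. There
$\Q$ is identified with a super-symmetrization map, which is a chain map for
formal reasons. The work then lies in the identification. It rests on a
formula for Clifford exponentials with odd parameters
\cite[Theorem 2.1]{AM2}, obtained from a factorization in the spinor
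representation. For related approaches through Lie superalgebras and through
diagrams, see Yu \cite{Yu} and Kricker \cite{Kr}.

In this paper we prove the theorem without any of these tools. Since $\Q$
commutes with $\iota_a$ and $L_a$, Cartan's formula shows that the kernel of
$\dd\Q-\Q\dd$ is stable under contractions. Under contractions, $\wedge\g$ is
generated by any element with a non-zero component of top degree. Hence it
suffices to test the equation on \emph{one} such element at each regular
point $\mu\in\g$. We choose the element so that both it and its differential
are expressed in terms of the maximal abelian subalgebra containing $\mu$.
What remains is the identity
$$ j(s)+s\,j'(s)=\cos(s/2),\qquad j(s)=\frac{\sin(s/2)}{s/2}. $$

The closest earlier argument is that of \cite[Section 7]{AM1}. The case $k=0$
of our Lemma \ref{lem:torus} appears there, and contractions are used there to
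compute the integral kernel of $\Q$ in the directions tangent to the orbits.
Our observation is that the kernel need not be computed at all. The
exponentials of Section \ref{subsec:exp}, and the duality with differential
forms in Section \ref{sec:ring}, come from \cite[Section 5]{AM1}, where the
duality is credited to M.~Vergne. Everything we need from \cite{AM1} is proved
below. Our argument uses compactness, so it does not replace
\cite{AM2,AM3} for general quadratic Lie algebras.

\section{Review of the Weil algebras}
In this section we recall the two Weil algebras, and compute the differential
on a family of elements in each of them.

\subsection{Notation}
We work over $\R$. Tensor products, commutators and derivations are
$\mathbb{Z}_2$-graded. The inner product, written $\xi\cdot\eta$, identifies
$\g^*$ with $\g$. Let $e_a$ be an orthonormal basis and put
$f_{abc}=[e_a,e_b]\cdot e_c$. Repeated indices $a,b,c$ are summed, and a
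subscript $a$ on a generator or an operator stands for $e_a$.

A \emph{$G$-differential space} is a super vector space with odd operators
$\dd,\iota_\xi$ and even operators $L_\xi$, linear in $\xi\in\g$, such that
$$ [\iota_\xi,\dd]=L_\xi,\qquad [L_\xi,\iota_\eta]=\iota_{[\xi,\eta]},\qquad
[L_\xi,L_\eta]=L_{[\xi,\eta]}, $$
and all other commutators vanish. In a \emph{$G$-differential algebra} these
operators are derivations. A \emph{homomorphism} of $G$-differential spaces is
an even linear map commuting with them. A \emph{$G$-chain homotopy} between
homomorphisms $\phi_1,\phi_2$ is an odd linear map $h$ with
$[\dd,h]=\phi_1-\phi_2$ and $[\iota_\xi,h]=[L_\xi,h]=0$. An element is
\emph{basic} if all $\iota_\xi$ and $L_\xi$ annihilate it.

We give $\E'(M)$ its weak topology as the dual of $C^\infty(M)$.
Multiplication by a smooth function, push-forward, and convolution with a
fixed distribution are transposes of continuous operators, so they are
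continuous. If $m$ ranges over a dense subset of $M$, the $\delta_m$ span a
dense subspace, since a smooth function annihilated by all of them is zero.

\subsection{The Weil algebra}
Let $\wh W_G=\E'(\g)\otimes\wedge\g$, with convolution as the product on the
first factor. For $\xi\in\g$ let $y_\xi$ be the corresponding generator of
$\wedge\g$, and put
$$ v_\xi=\frac{d}{dt}\Big|_{t=0}\delta_{t\xi},\qquad
\lambda_\xi=-\hh f_{abc}\,\xi_a\,y_by_c. $$
The elements supported at $0$ form the subalgebra $W_G=S\g\otimes\wedge\g$.
The $L_\xi$ generate the adjoint action on both factors, the $\iota_\xi$ are
the contractions of $\wedge\g$, and
$$ \dd=y_a(L_a\otimes1)+(v_a+\lambda_a)\,\iota_a. $$
These derivations make $W_G$ into a $G$-differential algebra \cite{Ca}. The
same is then true of $\wh W_G$, because a differential operator with
polynomial coefficients is determined by its action on distributions
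supported at $0$. Note that
\begin{equation}\label{eq:dy}
\dd y_\xi=v_\xi+\lambda_\xi,\qquad \iota_\xi\lambda_\mu=y_{[\xi,\mu]}.
\end{equation}

\subsection{The non-commutative Weil algebra}
The Clifford algebra $\Cl(\g)$ has generators $x_\xi$ and relations
$x_\xi x_\eta+x_\eta x_\xi=\xi\cdot\eta$. The linear isomorphism
$q:\wedge\g\to\Cl(\g)$ takes $y_{\xi_1}\cdots y_{\xi_k}$ to
$x_{\xi_1}\cdots x_{\xi_k}$ whenever the $\xi_i$ are pairwise orthogonal. It is
equivariant, and $q\circ\iota_\xi=\ad(x_\xi)\circ q$. Put
$\gamma_\xi=q(\lambda_\xi)$. By \eqref{eq:dy} we have
$[\gamma_\xi,x_\eta]=x_{[\xi,\eta]}$. Thus $\ad(\gamma_\xi)$ generates the
$G$-action on $\Cl(\g)$, and $[\gamma_\xi,\gamma_\eta]=\gamma_{[\xi,\eta]}$.

Let $\wh\W_G=\E'(G)\otimes\Cl(\g)$. The elements supported at the group unit
form the subalgebra $\W_G=U(\g)\otimes\Cl(\g)$. Define
$$ u_\xi=\frac{d}{dt}\Big|_{t=0}\delta_{\exp t\xi},\qquad
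\D=x_au_a-\tfrac16f_{abc}\,x_ax_bx_c, $$
$$ \iota_\xi=\ad(x_\xi),\qquad L_\xi=\ad(u_\xi+\gamma_\xi),\qquad\dd=\ad(\D). $$
The $L_\xi$ generate the conjugation action of $G$, which fixes $\D$. Moreover
\begin{equation}\label{eq:dx}
\dd x_\xi=\iota_\xi\D=u_\xi+\gamma_\xi,
\end{equation}
which gives $[\iota_\xi,\dd]=L_\xi$. It also gives
$\iota_\xi(\D^2)=L_\xi\D=0$. Hence $\D^2$ lies in $U(\g)^G\otimes1$, so it is
central and $\dd^2=0$. The remaining relations are immediate, and therefore
$\W_G$ and $\wh\W_G$ are $G$-differential algebras.

\subsection{Exponentials}\label{subsec:exp}
In view of \eqref{eq:dy} and \eqref{eq:dx}, the elements
$$ E(\mu)=\delta_\mu\,e^{\lambda_\mu}\in\wh W_G,\qquad
\wt E(\mu)=\delta_{\exp\mu}\,e^{\gamma_\mu}\in\wh\W_G $$
play the role of exponentials of $\dd y_\mu$ and $\dd x_\mu$. We write
$\partial_\xi$ for the derivative with respect to the parameter $\mu$ in the
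direction $\xi$.

\begin{lemma}\label{lem:d}
For all $\mu,\xi_1,\ldots,\xi_k\in\g$,
\begin{equation}\label{eq:d}
\dd\big(y_{\xi_1}\cdots y_{\xi_k}E(\mu)\big)
=\sum_{i=1}^k(-1)^{i-1}\,
y_{\xi_1}\cdots\wh{y_{\xi_i}}\cdots y_{\xi_k}\;\partial_{\xi_i}E(\mu).
\end{equation}
If $\mu,\xi_1,\ldots,\xi_k$ commute pairwise in $\g$, the same formula holds in
$\wh\W_G$, with $x$ and $\wt E$ in place of $y$ and $E$.
\end{lemma}

\begin{proof}
We have $\dd\delta_\mu=y_av_{[e_a,\mu]}\delta_\mu=(\dd v_\mu)\delta_\mu$, and so
$$ \dd E(\mu)=(\dd v_\mu+\dd\lambda_\mu)E(\mu)=(\dd\dd y_\mu)E(\mu)=0. $$
Since $\partial_\xi E(\mu)=(v_\xi+\lambda_\xi)E(\mu)=(\dd y_\xi)E(\mu)$,
Equation \eqref{eq:d} is the Leibniz rule.

In $\wh\W_G$, conjugation by $\wt E(\mu)$ is the action of $\exp\mu$. It fixes
$\D$, so $\dd\wt E(\mu)=0$. If $[\xi,\mu]=0$ then
$\wt E(\mu+t\xi)=\wt E(t\xi)\wt E(\mu)$, whence
$\partial_\xi\wt E(\mu)=(\dd x_\xi)\wt E(\mu)$. If $[\xi,\eta]=0$ then
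$[\dd x_\xi,x_\eta]=x_{[\xi,\eta]}=0$. The Leibniz rule therefore applies as
before.
\end{proof}

\section{The quantization map $\Q:\,\wh W_G\to\wh\W_G$}
In this section we state and prove the main theorem.

\subsection{Definition of $\Q$}
For $\mu\in\g$ let
$$ J(\mu)=\det\frac{1-e^{-\ad_\mu}}{\ad_\mu},\qquad
T_{ab}(\mu)=e_a\cdot f(\ad_\mu)e_b, $$
where $f(s)=\frac1s-\hh\coth\frac s2$. The tensor $T$ is skew-symmetric, and is
defined wherever $J\neq0$. The function $J$ has an analytic square root with
$J^{1/2}(0)=1$, and
\begin{equation}\label{eq:S}
\cS(\mu)=J^{1/2}(\mu)\,\exp\big(-\hh T_{ab}(\mu)\,\iota_a\iota_b\big)
\end{equation}
extends to an equivariant analytic function $\g\to\End(\wedge\g)$. These two
facts are needed for the definition of $\Q$ to make sense, and we verify them
in Appendix \ref{app}. The function $\cS$ acts on $\wh W_G$ by multiplication,
and the quantization map is $\Q=(\exp_*\otimes q)\circ\cS$. Equivalently, it is
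the continuous linear map with
$$ \Q(\delta_\mu\,\beta)=\delta_{\exp\mu}\;q\big(\cS(\mu)\beta\big),\qquad
\mu\in\g,\ \beta\in\wedge\g. $$
It restricts to $\Duf$ on $\E'(\g)$ and to $q$ on $\wedge\g$.

\begin{theorem}[Alekseev--Meinrenken \cite{AM1}]\label{th:main}
The map $\Q:\wh W_G\to\wh\W_G$ satisfies
$$ \Q L_\xi=L_\xi\Q,\qquad \Q\iota_\xi=\iota_\xi\Q,\qquad \Q\dd=\dd\Q. $$
It restricts to an isomorphism of $G$-differential spaces $W_G\to\W_G$.
\end{theorem}

\subsection{Restriction to a maximal torus}
We use the following standard facts about compact Lie algebras \cite{BD}. Every
element of $\g$ lies in a maximal abelian subalgebra $\tg$, and any two such
subalgebras are conjugate. The complement $\tg^\perp$ has an orthonormal basis
$e_\alpha,e_\ba$, indexed by the positive roots $\alpha\in\tg^*\setminus\{0\}$,
such that
$$ [\mu,e_\alpha]=\alpha(\mu)\,e_\ba,\qquad
[\mu,e_\ba]=-\alpha(\mu)\,e_\alpha\qquad(\mu\in\tg). $$
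An element $\mu\in\tg$ is \emph{regular} if $\alpha(\mu)\neq0$ for all $\alpha$.
Regular elements are dense in each $\tg$, and hence in $\g$.

Let $j(s)=\sin(s/2)/(s/2)$, so that $f(is)=i\,j'(s)/j(s)$. For $\mu\in\tg$ the
operator $\ad_\mu$ is block diagonal, and we read off
\begin{equation}\label{eq:blocks}
J(\mu)=\prod_\alpha j(\alpha(\mu))^2,\qquad
-\hh T_{ab}(\mu)\,\iota_a\iota_b
=\sum_\alpha\frac{j'(\alpha(\mu))}{j(\alpha(\mu))}\,\iota_\alpha\iota_\ba.
\end{equation}
Consequently
\begin{equation}\label{eq:product}
\cS(\mu)=\prod_\alpha\Big(j(\alpha(\mu))+j'(\alpha(\mu))\,
\iota_\alpha\iota_\ba\Big)
\end{equation}
for small $\mu\in\tg$, and then for all $\mu\in\tg$ by analyticity. Similarly
$\lambda_\mu=-\sum_\alpha\alpha(\mu)\,y_\alpha y_\ba$, so that
\begin{equation}\label{eq:exp}
e^{\lambda_\mu}=\prod_\alpha\big(1-\alpha(\mu)\,y_\alpha y_\ba\big),\qquad
e^{\gamma_\mu}=\prod_\alpha e^{-\alpha(\mu)\,x_\alpha x_\ba}.
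\end{equation}

\begin{lemma}\label{lem:torus}
For $\mu\in\tg$ and pairwise orthogonal $\xi_1,\ldots,\xi_k\in\tg$,
$$ \Q\big(y_{\xi_1}\cdots y_{\xi_k}E(\mu)\big)
=x_{\xi_1}\cdots x_{\xi_k}\wt E(\mu). $$
\end{lemma}

\begin{proof}
Each factor of \eqref{eq:product} acts only on the corresponding factor of
$e^{\lambda_\mu}$. With $s=\alpha(\mu)$, the result is
\begin{align*}
(j+j'\iota_\alpha\iota_\ba)(1-s\,y_\alpha y_\ba)
&=(j+sj')-sj\;y_\alpha y_\ba\\
&=\cos(s/2)-2\sin(s/2)\,y_\alpha y_\ba.
\end{align*}
Since $(2x_\alpha x_\ba)^2=-1$, the map $q$ takes this to
$e^{-s\,x_\alpha x_\ba}$. The lemma follows, because $q$ is multiplicative on
factors belonging to mutually orthogonal subspaces.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
The map $\Q$ is equivariant, so it commutes with $L_\xi$. It commutes with
$\iota_\xi$ because $\cS(\mu)$ and $q$ do. Near the origin $\cS$ is invertible
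and $\exp$ is a diffeomorphism, so $\Q$ maps $W_G$ bijectively onto $\W_G$. It
remains to show that the continuous map
$$ R=\dd\Q-\Q\dd $$
is zero. By Cartan's formula,
$$ \iota_\xi R+R\,\iota_\xi=L_\xi\Q-\Q L_\xi=0. $$
Thus $\ker R$ is stable under contractions.

Let $\mu$ be a regular element of a maximal abelian subalgebra $\tg$. Choose an
orthonormal basis $\xi_1,\ldots,\xi_r$ of $\tg$, and put
$$ w=y_{\xi_1}\cdots y_{\xi_r}E(\mu). $$
The identity of Lemma \ref{lem:torus} holds on all of $\tg$, so we may
differentiate it in the directions $\xi_i$. Together with both parts of Lemma
\ref{lem:d}, this gives
\begin{align*}
\Q\dd w&=\sum_i(-1)^{i-1}x_{\xi_1}\cdots\wh{x_{\xi_i}}\cdots x_{\xi_r}\;
\partial_{\xi_i}\wt E(\mu)\\
&=\dd\big(x_{\xi_1}\cdots x_{\xi_r}\wt E(\mu)\big)=\dd\Q w.
\end{align*}
Hence $w\in\ker R$.

Write $w=\delta_\mu\,\beta$ with $\beta\in\wedge\g$. By \eqref{eq:exp}, the
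component of $\beta$ of degree $\dim\g$ is
$\pm\prod_\alpha\alpha(\mu)\neq0$ times a volume element. The highest
component of $\iota_{a_1}\cdots\iota_{a_k}\beta$, for $a_1<\cdots<a_k$, is
therefore a non-zero multiple of the complementary monomial in the $y_a$. So
these contractions of $\beta$ form a basis of $\wedge\g$, and $R$ vanishes on
$\delta_\mu\otimes\wedge\g$. As $\mu$ ranges over the regular elements, these
spaces span a dense subspace of $\wh W_G$. Hence $R=0$. \qed

\begin{remark}
The argument also explains the formula for $\Q$. For $s\neq0$, the operator
$j+j'\iota_\alpha\iota_\ba$ is the only linear combination of $1$ and
$\iota_\alpha\iota_\ba$ that takes $1-s\,y_\alpha y_\ba$ to
$q^{-1}(e^{-s\,x_\alpha x_\ba})$. Its two coefficients produce the Duflo factor
and the tensor $T$.
\end{remark}

\section{Ring structure}\label{sec:ring}
For a $G$-differential algebra $B$, let $H_G(B)$ be the cohomology algebra of
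$(W_G\otimes B)_{basic}$. Define $\wh H_G(B)$, $\cH_G(B)$ and $\wh\cH_G(B)$ in
the same way, using $\wh W_G$, $\W_G$ and $\wh\W_G$. By Theorem \ref{th:main},
$\Q$ induces a linear isomorphism $H_G(B)\to\cH_G(B)$ and a linear map
$\wh H_G(B)\to\wh\cH_G(B)$. To compare the products, consider the homomorphisms
of $G$-differential spaces $\wh W_G\otimes\wh W_G\to\wh\W_G$ given by
$$ \phi_1(w\otimes w')=\Q(w)\Q(w'),\qquad \phi_2(w\otimes w')=\Q(ww'). $$

\begin{theorem}[Alekseev--Meinrenken \cite{AM1}]\label{th:ring}
There is a $G$-chain homotopy between $\phi_1$ and $\phi_2$ that takes
$W_G\otimes W_G$ into $\W_G$. Consequently, for every $G$-differential algebra
$B$, the map $H_G(B)\to\cH_G(B)$ is a ring isomorphism and the map
$\wh H_G(B)\to\wh\cH_G(B)$ is a ring homomorphism.
\end{theorem}

For $B=\R$ this is Duflo's theorem for compact groups. It was recognized in
\cite{AM3}, for polynomial coefficients, that multiplicativity is a formal
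consequence of Theorem \ref{th:main}. We derive it from a lemma about the
commutative Weil algebra alone. The lemma is the familiar linear interpolation
between two connections, as in Chern--Weil theory, written for distributions.

Regard $\wh W_{G\times G}$ as a $G$-differential algebra through the diagonal
embedding. It contains $\wh W_G\otimes\wh W_G$ as a dense subalgebra, and
$W_{G\times G}=W_G\otimes W_G$. Let $p$ be the continuous extension to
$\wh W_{G\times G}$ of the map $w\otimes w'\mapsto ww'\otimes1$. On the
distribution factor it is push-forward under $(\mu,\nu)\mapsto(\mu+\nu,0)$.

\begin{lemma}\label{lem:homotopy}
There is a $G$-chain homotopy $h$ between $\Id$ and $p$ that preserves
$W_{G\times G}$.
\end{lemma}

\begin{proof}
Put $\h=\g\oplus\g$. Multiplication by the function $m\mapsto e^{\lambda_m}$
is invertible on $\wh W_{G\times G}$. We may therefore identify this space with
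the dual of $\Omega(\h)$ in such a way that
$$ \big\langle y_{\zeta_1}\cdots y_{\zeta_k}E(m),\,\omega\big\rangle
=\omega_m(\zeta_1,\ldots,\zeta_k),\qquad m,\zeta_i\in\h. $$
By \eqref{eq:d} for the group $G\times G$, the Weil differential is the
transpose of the de Rham differential. By the second formula in \eqref{eq:dy},
the contraction $\iota_\xi$ is the transpose of
\begin{equation}\label{eq:iota}
\omega\mapsto\dd\ell_\xi\wedge\omega+\iota(X_\xi)\,\omega,
\end{equation}
where $\ell_\xi(\mu,\nu)=\xi\cdot(\mu+\nu)$ and
$X_\xi(\mu,\nu)=([\xi,\mu],[\xi,\nu])$.

Define $\rho:[0,1]\times\h\to\h$ by
$$ \rho_t(\mu,\nu)=\big(\mu+(1-t)\nu,\ t\nu\big). $$
Then $\rho_1=\Id$. Since $E(\mu)E(\nu)=E(\mu+\nu)$, the map $p$ is the transpose
of $\rho_0^*$. The de Rham homotopy operator
$K\omega=\int_0^1\iota(\partial_t)\rho^*\omega\;dt$ satisfies
$\dd K+K\dd=\Id-\rho_0^*$. Each $\rho_t$ is equivariant and preserves
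$\ell_\xi$. Hence $K$ commutes with the $G$-action and anticommutes with both
terms of \eqref{eq:iota}. Its transpose $h$ is thus a $G$-chain homotopy between
$\Id$ and $p$.

Finally, $W_{G\times G}$ consists of the functionals that, for some $N$,
annihilate all forms vanishing to order $N$ at the origin. Since
$\rho_t(0)=0$, the operator $K$ preserves these spaces of forms. So $h$
preserves $W_{G\times G}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ring}]
The map $\phi_1$ has a continuous extension
$\Phi:\wh W_{G\times G}\to\wh\W_G$. To define it, multiply by
$\cS(\mu)\otimes\cS(\nu)$, push forward under
$(\mu,\nu)\mapsto\exp\mu\exp\nu$, and apply
$\beta\otimes\beta'\mapsto q(\beta)q(\beta')$. By density, $\Phi$ is a
homomorphism of $G$-differential spaces. Since $\Q(1)=1$, we have
$\Phi p=\phi_2$ on $\wh W_G\otimes\wh W_G$. Therefore
$$ [\dd,\Phi h]=\Phi-\Phi p=\phi_1-\phi_2 $$
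on this subspace, and $\Phi h$ is a $G$-chain homotopy. It takes
$W_G\otimes W_G$ into $\W_G$.

Now let $c,c'\in\wh W_G\otimes B$ be basic cocycles. Multiplying the two
$B$-factors of $c\otimes c'$, with the sign rule, gives a basic cocycle
$z\in\wh W_G\otimes\wh W_G\otimes B$. Then
$$ \Q(c)\Q(c')-\Q(cc')=\big((\phi_1-\phi_2)\otimes1\big)z
=\dd\big((\Phi h\otimes1)z\big), $$
and $(\Phi h\otimes1)z$ is basic. It lies in $\W_G\otimes B$ if $c$ and $c'$
lie in $W_G\otimes B$.
\end{proof}

\appendix
\section{Analyticity of $\cS$}\label{app}
In this appendix we check that the singularities in \eqref{eq:S} are removable.
The fact is known \cite{AM1,AM2}, and we include a proof for completeness.

\begin{lemma}
The function $J$ has an analytic square root with $J^{1/2}(0)=1$. There is an
equivariant analytic function $\cS:\g\to\End(\wedge\g)$ that is given by
\eqref{eq:S} wherever $J\neq0$.
\end{lemma}

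\begin{proof}
Near $0$, Equation \eqref{eq:S} with the positive square root defines an
equivariant analytic function. Let $\sum_n\cS_n$ be its expansion in
homogeneous polynomials, and put $M_n=\max_{|\mu|\le1}\|\cS_n(\mu)\|$. Each
$\cS_n$ is equivariant and every $\mu$ is conjugate to an element of $\tg$, so
the maximum is attained on $\tg$. By \eqref{eq:blocks}, the series restricts on
$\tg$ to the Taylor series of the right-hand side of \eqref{eq:product}, which
is entire. Cauchy's estimates give $M_n^{1/n}\to0$.

By the polarization identity, the symmetric $n$-linear form of $\cS_n$ has norm
at most $n^nM_n/n!\le e^nM_n$. Hence
$$ \|\cS_n(\mu+i\nu)\|\le e^nM_n\,(|\mu|+|\nu|)^n, $$
and the series converges locally uniformly on the complexification of $\g$. Its
sum $\cS$ is equivariant and satisfies \eqref{eq:product} on all of $\tg$. By
\eqref{eq:blocks}, the function $J^{1/2}(\mu):=\cS(\mu)1$ is a scalar square
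root of $J$ on $\tg$, and \eqref{eq:S} holds at the points of $\tg$ where
$J\ne0$. Both statements extend to $\g$ by equivariance.
\end{proof}

\end{document}
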